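\documentclass[3p,sort&compress]{elsarticle}
\usepackage{amsfonts,amssymb,amsmath,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Missing ordinal transitions as an exact test for phase synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Missing patterns of cross and joint ordinal partition transition networks have been found numerically to trace the border of phase synchronization. We determine when a test of this kind can be exact. For any number of oscillators and any resonance, we give a test that uses only the missing links of an ordinal network. With sufficiently fine patterns it is equivalent to phase locking for every solution, under every bounded perturbation below a threshold $\eta_*$. Above $\eta_*$, neither the missing words nor the word frequencies of any symbolization can decide locking. For two rotating phase oscillators, $\eta_*$ is the distance to the far border of the Arnold tongue. We also prove that the joint network sees only a folded phase difference, and that its weights bound the frequency mismatch by a minimum cut and no better. For sinusoidal coupling and quarter-turn patterns, its missing-pattern rule fails under arbitrarily small perturbations. With the same data the new test tolerates half of the largest possible perturbation, and it attains the optimum in the limit of fine patterns.
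\end{abstract}

\maketitle

\section{Introduction}

Networks built from time series turn questions about a dynamical system into questions about a graph. Recurrence, visibility and transition networks are the main examples, and all three are widely used on measured data \cite{Zou2019}. For each construction one would like to know which properties of the dynamics the graph actually determines.

Ordinal methods encode a series by the order relations between its values \cite{Bandt2002}, and patterns that never occur indicate determinism \cite{Amigo2007}. Linking successive patterns gives a transition network \cite{McCullough2015}, which extends to multivariate data through the signs of increments \cite{Zhang2017}. Guo, Zhang, Zou and Guan \cite{Guo2018} introduced the cross and the joint ordinal pattern transition network (COPT and JOPT) for a pair of systems. In simulations of two R\"ossler oscillators, the entropies of these networks responded to the onset of phase synchronization (PS), and individual missing patterns traced the border of the Arnold tongue.

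Later studies used ordinal networks to infer coupling directions \cite{Ruan2019} and missing joint patterns to measure interdependence \cite{Yin2019}; see \cite{Lehnertz2023} for a review. Synchronization has also been studied with transcripts \cite{Amigo2026}, spatial patterns of phases \cite{Santos2026}, and a forbidden word selected from training data \cite{Castro2023}. The evidence for these indicators is mainly numerical. The closest theoretical work known to us is that of Pereira, Baptista and Kurths \cite{Pereira2007}. They observe one oscillator at events of another and relate PS to localization of the observed set. Their argument for the equivalence assumes that the event times stay within a small fraction of a period of a periodic sequence.

In this work we give a missing-link test that is necessary and sufficient for PS, and we find the exact limit of all such tests (Theorem~\ref{th:main}). The result covers $N$ oscillators and all resonances, and it needs neither weak coupling nor nearly periodic events. Its proof uses known ideas. Closing an approximate return by a small extra perturbation is standard for chain recurrence and control sets \cite{Conley1978,Colonius2000}, and recurrence in a covering space is studied in \cite{Farber2004}. Our test is a finite form of the classical link between bounded sums and coboundaries \cite{Gottschalk1955}, and it reads windings from cycles of a graph as in \cite{Ziemian1995}. The networks and their measures are defined in Sec.~\ref{sec:net}. In Sec.~\ref{sec:sync} we find what the COPT and JOPT can decide, prove the main theorem, and evaluate its threshold for several coupling schemes. Sec.~\ref{sec:con} concludes.

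\section{Cross, joint and unfolded ordinal networks}\label{sec:net}

\subsection{Network constructions}

We consider $N$ oscillators, each observed through $n\ge2$ variables at the times $t=0,h,2h,\dots$. Let $v_i(t)\in\R^n$ be the vector of increments of oscillator $i$.

\emph{Single oscillator.} For the R\"ossler system, Refs.~\cite{Zhang2017,Guo2018} report that the signs of the increments of $(x,y,z)$ follow the route
\[
(+++)\to(-++)\to(-+-)\to(---)\to(+--)\to(+-+)\to(+++),
\]
which reverses $x$, $z$ and $y$ in turn. We take routes of this type as our setting. Fix angles $0=\alpha_0<\dots<\alpha_{n-1}<\pi$ and extend them by $\alpha_{q+n}=\alpha_q+\pi$. We assume that oscillator $i$ has a real phase $\phi_i$ such that component $j$ of $v_i$ has the sign of $\sin(\phi_i-\alpha_j)$, a zero being given the sign that follows it. The \emph{counter} $q_i\in\Z$ is defined by
\[
\alpha_{q_i}\le\phi_i<\alpha_{q_i+1}.
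\]
The sign vector $s(q_i)$ of $v_i$ determines $q_i$ modulo $2n$. It satisfies $s(q+n)=-s(q)$, and the step from $q-1$ to $q$ reverses component $q\bmod n$. We write $\ell=\max_q(\alpha_{q+1}-\alpha_q)$ for the width of the widest sector. Sampling is always assumed fine enough that each counter changes by at most one per step.

Every signal that follows the route has such a phase, obtained by interpolating between extrema. For a planar signal one can also take the angle of the increment vector \cite{Osipov2003} and observe the projections $y\cos\alpha_j-x\sin\alpha_j$. Equal spacing then gives $\ell=\pi/n$, so the patterns can be made as fine as desired.

\emph{Cross and joint networks.} For $N=2$, the cross pattern is the sign vector of $v_1-v_2$, and the joint pattern is the componentwise product $s(q_1)s(q_2)$ \cite{Guo2018}. In each network, successive patterns are joined by directed links. We denote the joint patterns with all signs positive and all signs negative by $\pi_+$ and $\pi_-$. They are $\pi_1$ and $\pi_8$ in \cite{Guo2018}.

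\emph{Unfolded network (UOPT).} For any $N$, the unfolded pattern is $a=(s(q_1),\dots,s(q_N))$, or equivalently $q=(q_1,\dots,q_N)$ modulo $2n$. This is the construction of \cite{Zhang2017} applied to the whole system. Since $2n\ge4$, a link $a\to a'$ determines the step of the counters,
\[
e(a,a')=q(t+h)-q(t)\in\{-1,0,1\}^N .
\]

\subsection{Network measures}

A pattern, link or finite word of patterns is \emph{missing} if it occurs only finitely often. This convention discards transients. The weight matrix $W=(w_{aa'})$ contains the limiting relative frequencies of the links, with self-loops removed. The transition entropy of \cite{Guo2018} is a function of $W$. We use two other measures.

\emph{Minimum cut.} For a JOPT let
\[
C(W)=\min_{S}\ \sum_{a\in S,\ a'\notin S}w_{aa'},
\]
where $S$ runs over the sets of patterns that contain $\pi_+$ but not $\pi_-$.

\emph{Balance.} Let $A$ be an integer matrix with $N$ columns. A UOPT is \emph{$A$-balanced} if there is a vector-valued function $g$ on its nodes such that
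\begin{equation}\label{eq:bal}
g(a')-g(a)=A\,e(a,a')\qquad\text{for every link $a\to a'$ that is not missing.}
\end{equation}
To test this, one defines $g$ along a spanning tree and checks the remaining links. The test uses no frequencies and no knowledge of the equations of motion.

\section{Deciding phase synchronization}\label{sec:sync}

\subsection{Preliminaries on locking and slips}

The oscillators are \emph{$A$-locked} if $A\phi(t)$ is bounded. Since $\phi-\pi q/n$ is bounded, this is the same as boundedness of $Aq(t)$. The row $A=(-1,1)$ gives the usual $1:1$ PS of a pair \cite{Pikovsky2001}. Other choices give higher resonances, clusters and locking of a whole network.

The dynamics is described by a state $u=(\theta,r)\in\R^N\times\R^p$, with phases $\theta$ and $p\ge0$ amplitudes $r$, that obeys
\begin{equation}\label{eq:model}
\dot u=F(u)+\xi(t),\qquad |\xi(t)|\le\eta .
\end{equation}
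Here $|\cdot|$ is the maximum norm, and $F$ is bounded, $2\pi$-periodic in each $\theta_i$, and Lipschitz with constant $L$. An absolutely continuous path that satisfies \eqref{eq:model} almost everywhere for some $\xi$ is an \emph{$\eta$-solution}. The perturbation is otherwise arbitrary and may depend on the trajectory. Chaotic amplitudes can therefore be kept in $r$ or absorbed in $\xi$. For $m\in\Z^N$, we write $u+2\pi m$ for $(\theta+2\pi m,r)$.

An \emph{$\eta$-loop} at a point $c$ with winding $m$ is an $\eta$-solution that goes from $c$ to $c+2\pi m$ in finite time. The \emph{reversal threshold} is
\begin{equation}\label{eq:star}
\eta_*=\inf\{\eta:\ \text{some point has two $\eta$-loops with windings } m_\pm \text{ such that } Am_+=-Am_-\ne0\}.
\end{equation}
It is the smallest perturbation level at which a phase slip can be both made and undone. Slips in one direction may well occur below $\eta_*$.

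Write $q=\bar a+2nm$ with $\bar a\in\{0,\dots,2n-1\}^N$. A solution is observed with \emph{resolution} $\rho$ if each pattern $a$ has a centre $c_a$ such that, at all sampling times,
\begin{equation}\label{eq:res}
|u(t)-c_{a(t)}-2\pi m(t)|\le\rho .
\end{equation}
If $p=0$ and the observed phases satisfy $|\phi-\theta|\le b$, this holds with $\rho=\ell/2+b$. For bounded amplitudes we append to the pattern the rank of each $r_k$ among fixed levels at most $2\rho$ apart. Under \eqref{eq:res}, a solution is $A$-locked exactly when $A\theta$ is bounded.

\subsection{Cross and joint networks}

In this subsection $N=2$, locking is $1:1$, and no model is assumed. A \emph{pair} means two increment series that follow the route forward, so that both counters are nondecreasing. Put $d=q_2-q_1$.

\begin{theorem}\label{th:fold}
\begin{enumerate}
\item[(a)] The number of minus signs in the joint pattern is $\dist(d,2n\Z)$. If $\pi_+$ or $\pi_-$ is missing, the pair is locked.
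\item[(b)] If neither is missing, the same sequence of joint patterns is produced by a locked pair and by an unlocked pair.
\item[(c)] For every pair there is a locked pair with the same joint patterns and the same cross patterns at all times.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Any $k\le n$ consecutive steps of a counter reverse $k$ different components. The number of minus signs is therefore $|d|$ for $|d|\le n$, and it is $2n$-periodic in $d$. So $\pi_+$ occurs exactly when $d\in2n\Z$, and $\pi_-$ exactly when $d\in n+2n\Z$. Since $d$ changes by at most one per step, it is bounded if it eventually avoids either set.

For the other parts we modify the record from some time onward. At an occurrence of $\pi_+$ we may replace $(v_1,v_2)$ by $(v_2,v_1)$. At an occurrence of $\pi_-$ we may replace it by $(-v_2,-v_1)$. Each operation keeps both sign vectors at that instant and exchanges the later steps of the two counters. It thus gives another pair, in which the future of $d$ is reflected about its current value. Both operations preserve the joint patterns, and the second also preserves $v_1-v_2$.

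(c) If $\pi_-$ is missing, use (a). Otherwise cut the record at all occurrences of $\pi_-$. On each piece, $d$ stays within $2n$ of its starting value and changes in total by $0$ or $\pm2n$. Apply the second operation so that the nonzero changes alternate in sign. Then $d$ is bounded.

(b) Part (c) gives the locked pair. Now cut at all occurrences of $\pi_+$ and $\pi_-$. A piece whose two ends are different patterns is called a \emph{passage}. It changes $d$ by $\pm n$, while the other pieces leave $d$ unchanged. There are infinitely many passages, and the two operations can make all of them positive. Then $d\to\infty$.
\end{proof}

We call ``$\pi_+$ or $\pi_-$ is missing'' the \emph{JOPT rule}. By (b), it is the strongest certificate of locking that the joint patterns can give without a model. By (c), no function of the two networks, including their entropies, can certify the absence of locking without a model.

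The theorem also accounts for the roles of the patterns reported in \cite{Guo2018}. Idealize the R\"ossler route by placing the reversals of $x$, $z$, $y$ at the phases $0,\chi,\pi/2$ modulo $\pi$, where $0<\chi<\pi/2$. A sign of the joint pattern is negative when its reversal lies between the two phases. As a constant lag grows from zero, the patterns with at most one minus sign are present at once. The patterns $\pi_6=(-+-)$ and $\pi_4=(+--)$ appear at the lags $\chi$ and $\pi/2-\chi$. The patterns $\pi_7=(--+)$ and $\pi_8$ appear at $\pi/2$, the lag at which sinusoidally coupled phases lose locking. This is the observed division into inner structures and outer border.

The weights of the JOPT carry some further information, which can be stated exactly.

\begin{theorem}\label{th:cut}
Consider pairs in which at most one counter moves per step and $q_1+q_2\to\infty$. If such a pair has JOPT weights $W$, then every limit point $\nu$ of the relative frequency mismatch $(q_2-q_1)/(q_1+q_2)$ satisfies
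\[
|\nu|\le 2n\,C(W).
\]
Every value in this interval is the limit for some such pair with the same weights $W$.
\end{theorem}

\begin{proof}
Write $C=C(W)$. After $M$ links other than self-loops, $q_1+q_2=M+O(1)$. Passages lead alternately from $\pi_+$ to $\pi_-$ and back, and each one of the first kind uses a link of the minimum cut. There are thus at most $2CM+o(M)$ passages. Each changes $d$ by $\pm n$, which proves the bound.

For the converse, call patterns other than $\pi_\pm$ ordinary. The minus signs of an ordinary pattern form a cyclic interval of components, whose ends determine the unordered pair $\{q_1,q_2\}$ modulo $n$. At $\pi_\pm$ we have $q_1\equiv q_2\pmod n$. Split each of $\pi_\pm$ into $n$ copies according to this residue, and call the resulting graph $G$. Any link into or out of $\pi_\pm$ determines the copy, so $W$ is a circulation on $G$. Every walk in $G$ is realized by a pair. At an ordinary node the two outgoing links correspond to the two oscillators. At a copy of $\pi_\pm$ the single outgoing link can be assigned to either oscillator, and this choice sets the sign of any passage that starts there.

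By the max-flow min-cut theorem \cite{Ford1956}, $W$ dominates a weighted sum of simple paths from $\pi_+$ to $\pi_-$ of total weight $C$. The remainder is conserved at ordinary nodes. It is therefore a weighted sum of cycles through ordinary nodes and of paths between copies. Regarded as edges between the copies, all these paths together form a circulation, which splits into cycles. Hence $W$ is a weighted sum of closed walks of $G$ in which the passages have total weight at least $2C$.

At stage $k=1,2,\dots$, traverse each closed walk of weight $w$ exactly $\lfloor kw\rfloor$ times. Join these blocks by walks of bounded length, which exist because all links of positive weight recur in the original record. The resulting walk has weights $W$. It has asymptotically $2C$ passages per link, by the construction and the bound above. Choosing their signs in a suitable proportion gives any $\nu\in[-2nC,2nC]$.
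\end{proof}

\subsection{Unfolded networks}

We now return to $N$ oscillators obeying \eqref{eq:model}, which need not rotate forward. By a \emph{symbolization} we mean any rule that computes one of finitely many symbols from a window of fixed duration of $(\theta\bmod2\pi,r)$. This includes ordinal patterns of any order and delay, and every version of the COPT and JOPT formed from observables of the state.

\begin{theorem}[Main result]\label{th:main}
\begin{enumerate}
\item[(a)] If $\eta+L\rho<\eta_*$, then an $\eta$-solution observed with resolution $\rho$ is $A$-locked if and only if its UOPT is $A$-balanced.
\item[(b)] If $p=0$, $\rho=\ell/2+b$ and $\eta+2L\rho<\eta_*$, the missing patterns alone suffice. The equivalence then holds with \eqref{eq:bal} imposed on all pairs of non-missing patterns that differ by some $e\in\{-1,0,1\}^N$.
\item[(c)] If $\eta>\eta_*$, there are two $\eta$-solutions, one $A$-locked and one not, that have the same missing words and the same limiting word frequencies for every symbolization and every word length.
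\end{enumerate}
\end{theorem}

The proof rests on the following fact: a locked solution cannot keep returning to one place with two different slip counts.

\begin{lemma}\label{lem}
Let $\eta+L\delta<\eta_*$, let $u$ be an $\eta$-solution, and let $c$ be any point. Call $\mu$ recurrent if there are arbitrarily large $t$ for which $|u(t)-c-2\pi m|\le\delta$ for some $m\in\Z^N$ with $Am=\mu$. Then at most one $\mu$ is recurrent.
\end{lemma}

\begin{proof}
Suppose that $\mu\ne\mu'$ are recurrent, and fix $T>0$. Choose times $t_1<t_2<t_3$, at least $T$ apart, and integer vectors $m_k$ such that
\[
\epsilon_k=c+2\pi m_k-u(t_k),\qquad |\epsilon_k|\le\delta,\qquad (Am_1,Am_2,Am_3)=(\mu,\mu',\mu).
\]
Let $\epsilon(t)$ interpolate the $\epsilon_k$ linearly, and put $\tilde u=u+\epsilon$. Then $|\epsilon|\le\delta$, and
\[
|\dot{\tilde u}-F(\tilde u)|\le|\dot u-F(u)|+|F(u)-F(\tilde u)|+|\dot\epsilon|\le\eta+L\delta+2\delta/T .
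\]
For large $T$ the right side is below $\eta_*$. Up to translation by periods, the restrictions of $\tilde u$ to $[t_1,t_2]$ and $[t_2,t_3]$ are loops at $c$. The images of their windings under $A$ are $\mu'-\mu$ and $\mu-\mu'$. This contradicts \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) Suppose the network is balanced. After a finite time no missing link occurs, and \eqref{eq:bal} shows that $Aq(t)-g(a(t))$ is then constant. So $Aq$ is bounded. This direction holds for any data, with no condition on $\eta$.

Suppose the solution is locked. Then $Am(t)$ takes finitely many values. Apply Lemma~\ref{lem} with $c=c_a$ and $\delta=\rho$ to each non-missing pattern $a$. It shows that $Am(t)$ takes a single value $\mu(a)$ at all sufficiently late occurrences of $a$. With $g(a)=A\bar a+2n\mu(a)$ we have $Aq(t)=g(a(t))$ for all large $t$, and \eqref{eq:bal} follows.

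(b) The stated condition implies \eqref{eq:bal} on the non-missing links, and hence locking. Conversely, suppose the solution is locked and take $g$ from (a). Let $a,a'$ be non-missing patterns that differ by $e$, and let $c$ be a common corner of the phase cells $\bar a$ and $\bar a+e$. At occurrences of $a$ we have $q=\bar a+2nm$, and $\theta$ lies within $\ell+b\le2\rho$ of $c+2\pi m$. At occurrences of $a'$ we have $q=\bar a+e+2nm'$, and $\theta$ lies equally close to $c+2\pi m'$. Lemma~\ref{lem} with $\delta=2\rho$ gives $Am=Am'$ at late times. Thus $g(a')-g(a)=Ae$.

(c) Choose $\eta'\in(\eta_*,\eta)$ and two $\eta'$-loops as in \eqref{eq:star}. Repeat each of them $j$ times, and then slow it down by a factor $\lambda\le1$ to make its duration a multiple of $h$. We can take $1-\lambda=O(1/j)$. The slowed path has perturbation at most $\lambda\eta'+(1-\lambda)\sup|F|$, which is below $\eta$ for large $j$. Call the resulting loops $B_+$ and $B_-$. The images of their windings under $A$ are still opposite and nonzero. Let $B_0$ be $B_+$ followed by $B_-$, and consider the concatenation
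\begin{equation}\label{eq:cat}
B_0\,B_{\sigma_1}\,B_0^2\,B_{\sigma_2}\,B_0^3\,B_{\sigma_3}\cdots ,
\end{equation}
which is an $\eta$-solution for any signs $\sigma_k$. If the signs repeat $(+,-)$, then $A\theta$ is bounded. If they repeat $(+,+,-)$, it is unbounded.

Fix a window duration, and take $k$ so large that $B_0^k$ lasts longer. In both solutions, the sampled windows that occur infinitely often are exactly those contained in $B_0^kB_+B_0^k$ or $B_0^kB_-B_0^k$, modulo periods. The inserted loops occupy a vanishing fraction of the time, so both solutions have the word frequencies of the periodic repetition of $B_0$.
\end{proof}

The obstruction in (c) is not limited to rare slips. For a fixed symbolization and word length, replace all exponents in \eqref{eq:cat} by one large constant. The missing words of that length still agree, and the unlocked solution now has a nonzero mean frequency mismatch.

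With $\eta=0$ and all amplitudes resolved, the theorem gives a dichotomy for deterministic systems, chaotic or not. If $\eta_*>0$, every UOPT with $L\rho<\eta_*$ decides locking. If $\eta_*=0$, arbitrarily small perturbations defeat the word statistics of every symbolization.

\subsection{Two coupled oscillators}

For two phase oscillators the threshold can be read from the Arnold tongue. Let $p=0$ and
\[
F=\bigl(f_1(\theta)-\Delta,\ f_2(\theta)+\Delta\bigr),
\]
where $\Delta$ is the detuning. The coupling may be unidirectional or bidirectional. Let $I$ be an open interval of detunings for which both components of $F$ are positive everywhere. For $\Delta\in I$, the unperturbed orbits solve $d\theta_2/d\theta_1=(f_2+\Delta)/(f_1-\Delta)$. By Poincar\'e's theory, the rotation number $R(\Delta)=\lim\theta_2/\theta_1$ exists, does not depend on the orbit, and is continuous and nondecreasing \cite{Katok1995}. Fix positive integers $k_1,k_2$ and put $A=(-k_2,k_1)$. Suppose that the tongue $\{R=k_2/k_1\}$ is a compact interval $[\Delta_-,\Delta_+]\subset I$.

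\begin{theorem}\label{th:tongue}
Let $w=\max(\Delta_+-\Delta,\ \Delta-\Delta_-)$. If $[\Delta-w,\Delta+w]\subset I$, then $\eta_*=w$.
\end{theorem}

\begin{proof}
Let $\Delta\pm\eta\in I$. Along an $\eta$-solution both phases increase, and $d\theta_2/d\theta_1$ lies between the unperturbed slopes at the detunings $\Delta-\eta$ and $\Delta+\eta$. Repeat a loop of winding $(m_1,m_2)$ periodically. The comparison theorem for scalar equations gives
\[
R(\Delta-\eta)\le m_2/m_1\le R(\Delta+\eta).
\]
Loops with both signs of $Am$ therefore require $R(\Delta-\eta)<k_2/k_1<R(\Delta+\eta)$, which is equivalent to $\eta>w$. Hence $\eta_*\ge w$.

Now take $\eta$ slightly larger than $w$. The constant perturbations $\xi=(-\zeta,\zeta)$ with $|\zeta|\le\eta$ realize all detunings in $[\Delta-\eta,\Delta+\eta]$. Start at the origin and stop when $\theta_1=2\pi jk_1$. The final value of $\theta_2$ is continuous in $\zeta$. For large $j$ it is below $2\pi(jk_2-1)$ at $\zeta=-\eta$ and above $2\pi(jk_2+1)$ at $\zeta=\eta$. So there are loops with the windings $(jk_1,jk_2\pm1)$, for which $Am=\pm k_1$.
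\end{proof}

Thus $\eta_*$ equals the half-width of the tongue at its centre and the full width at its borders. When $\eta+L\rho$ is below the half-width, the missing links identify the locking region of the \emph{perturbed} system exactly, over the whole range of detunings covered by Theorem~\ref{th:tongue}. One need not know where its border lies. When $\eta$ exceeds the half-width, no word statistics can do this for all perturbations.

We next compare the two networks on the same data. Take
\begin{equation}\label{eq:adler}
\dot\theta_1=1-\Delta+\kappa\sin(\theta_2-\theta_1)+\xi_1,\qquad
\dot\theta_2=1+\Delta+\kappa\sin(\theta_1-\theta_2)+\xi_2,
\end{equation}
with $\phi=\theta$, $0<\kappa<1/4$ and $\ell\le\pi/2$. The $1:1$ tongue is $|\Delta|\le\kappa$. Call a test \emph{exact} if it agrees with locking for all $\eta$-solutions and all $|\Delta|\le2\kappa$. By Theorems~\ref{th:main}(c) and \ref{th:tongue}, no test based on word statistics is exact for $\eta>\kappa$.

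\begin{theorem}\label{th:adler}
Let $0\le\eta<\kappa$ in \eqref{eq:adler}.
\begin{enumerate}
\item[(a)] The JOPT rule is exact if $\eta<\kappa(1-\sin\ell)/2$. If $\eta>\kappa(1-\sin\ell)/2$, it is not exact for any sufficiently small sampling step.
\item[(b)] The balance test is exact if $\eta<\kappa\cos^2(\ell/2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both phases increase, and both tests always imply locking. It remains to examine locked solutions. By symmetry let $\Delta\ge0$. The lag $\psi=\theta_2-\theta_1$ obeys
\[
\dot\psi=2(\Delta-\kappa\sin\psi+\zeta),\qquad \zeta=(\xi_2-\xi_1)/2\in[-\eta,\eta].
\]
A point outside $Z=\{\psi:|\Delta-\kappa\sin\psi|\le\eta\}$ has a neighbourhood that can be crossed in only one direction, at a speed bounded below. A solution eventually stays out of that neighbourhood. For a locked solution, the interval $J=[\liminf\psi,\limsup\psi]$ therefore lies in $Z$. Note that $-\pi/2\notin Z$. Modulo $2\pi$ there are two cases.
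\begin{enumerate}
\item[(i)] If $\Delta+\eta<\kappa$, then $J\subset(-\pi/2,\pi/2)$ or $J\subset(\pi/2,3\pi/2)$.
\item[(ii)] If $\Delta+\eta\ge\kappa$, then $Z$ is the arc $|\psi-\pi/2|\le\beta'$ with $\cos\beta'=(\Delta-\eta)/\kappa$. Here $\beta'\le\beta$, where $\beta\in[0,\pi)$ is defined by $\cos\beta=1-2\eta/\kappa$.
\end{enumerate}

(a) The pattern $\pi_+$ requires $\dist(\psi,2\pi\Z)<\ell$, and $\pi_-$ requires $\dist(\psi,\pi+2\pi\Z)<\ell$. In case (i) one of them is missing. In case (ii) both are missing if $\beta<\pi/2-\ell$, which is the stated condition.

If instead $\beta>\pi/2-\ell$, take $\Delta$ slightly above $\kappa-\eta$, so that $\beta'>\pi/2-\ell$. Inside the arc we have $|\Delta-\kappa\sin\psi|<\eta$, so $\psi$ can be held fixed or moved in either direction. Choose $\psi_0\in(0,\ell)$ inside the arc. Hold $\psi$ alternately at $\psi_0$ and at $\pi-\psi_0$, each time for two rotations. This solution is locked. Yet $\pi_+$ and $\pi_-$ recur, each on phase intervals of length $\ell-\psi_0$. The phase speeds are below $2$, so both patterns are sampled if $h<(\ell-\psi_0)/2$.

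(b) If one unfolded pattern occurs with two values of $q_2-q_1$, the corresponding lags differ by at least $2\pi-2\ell$. The length of $J$ is smaller than this in case (i). It is also smaller in case (ii) when $\beta<\pi-\ell$, which is the stated condition. Then $q_2-q_1$ is eventually a function $g$ of the pattern, and \eqref{eq:bal} holds.
\end{proof}

Table~\ref{tab} lists the resulting tolerances. The idealized R\"ossler route has $\ell=\pi/2$, wherever the reversal of $z$ lies. For these patterns the JOPT rule is exact at no positive perturbation level, and even arbitrarily fine joint patterns reach only half of the optimum.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Widest sector $\ell$ & $\pi/2$ & $\pi/3$ & $\to0$\\
\hline
JOPT rule (sharp value) & $0$ & $(2-\sqrt3)/4\approx0.067$ & $1/2$\\
\hline
Balance test (lower bound) & $1/2$ & $3/4$ & $1$\\
\hline
Any word statistics (upper bound) & $1$ & $1$ & $1$\\
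\hline
\end{tabular}
\caption{Perturbation level $\eta/\kappa$ up to which locking in \eqref{eq:adler} is decided exactly.}\label{tab}
\end{table}

\subsection{Many coupled oscillators}

The threshold is also positive in two standard coupling schemes of arbitrary size. Theorem~\ref{th:main}(a) therefore applies to them at every coupling strength.

\begin{theorem}\label{th:many}
\begin{enumerate}
\item[(a)] Suppose that $F_k(u)=\omega_k+G(\theta_k,u)$ for $k=i,j$, with one Lipschitz function $G$ that is $2\pi$-periodic in its first argument. This includes any mean field, chaotic or not. For locking of $\theta_i-\theta_j$ we have $\eta_*\ge|\omega_i-\omega_j|/2$.
\item[(b)] Let $p=0$ and $F_i=\omega_i+\sum_jK_{ij}\sin(\theta_j-\theta_i)$, with any symmetric matrix $K$. For locking of all phase differences we have $\eta_*>0$ for almost every $\omega\in\R^N$.
\end{enumerate}
\end{theorem}

\begin{proof}
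(a) Let $\omega_i-\omega_j>2\eta$ and $\psi=\theta_i-\theta_j$. The two $G$ terms cancel when $\psi\in2\pi\Z$, so $\dot\psi>0$ in a fixed neighbourhood of $2\pi\Z$. A loop on which $\psi$ decreases, repeated twice, would have to cross a component of this neighbourhood downward. Hence no such loop exists.

(b) Let $x$ be the orthogonal projection of $\theta$ onto the hyperplane $\sum_ix_i=0$, and let $\|\cdot\|$ be the Euclidean norm. On this hyperplane,
\[
\dot x=-\nabla V(x)+\zeta,\qquad V(x)=-\omega\cdot x-\sum_{i<j}K_{ij}\cos(x_i-x_j),\qquad \|\zeta\|\le\sqrt N\eta .
\]
The gradient is periodic. By Sard's theorem, for almost every $\omega$ there are only finitely many critical points modulo periods. Two loops as in \eqref{eq:star} would join into a closed curve in the hyperplane. Some $x_i-x_j$ varies by at least $2\pi$ on it, so its diameter would exceed $4$. We show that no such curve exists for small $\eta$.

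Choose $\sigma<1$ so that the critical points are more than $4\sigma$ apart. Let $\gamma>0$ be a lower bound for $\|\nabla V\|$ at distance at least $\sigma$ from all of them. Around each critical point $z$ take a small ball, of a common radius less than $\sigma$, on which $|V-V(z)|\le\gamma\sigma/12$. Take $\eta$ so small that $\|\zeta\|\le\|\nabla V\|/2$ outside the small balls. There we have
\[
\dot V\le-\tfrac12\|\nabla V\|^2\le-\tfrac13\|\nabla V\|\,\|\dot x\| .
\]
In particular $V$ strictly decreases there, so a closed curve must meet a small ball.

Consider an excursion that leaves the ball of $z$ and next meets the ball of $z'$. If it stays within $2\sigma$ of $z$, then $z'=z$. Otherwise call it long. A long excursion crosses the shell between the distances $\sigma$ and $2\sigma$ from $z$, where $V$ drops by at least $\gamma\sigma/3$. Hence $V(z')\le V(z)-\gamma\sigma/6$. A closed curve of diameter greater than $4\sigma$ has at least one long excursion, and only finitely many because its speed is bounded. Summing the inequalities around the curve gives a contradiction.
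\end{proof}

\section{Conclusions}\label{sec:con}

We have turned the numerical observation of \cite{Guo2018}, that missing ordinal patterns mark the border of PS, into an equivalence with a sharp range of validity. Below the reversal threshold, the missing links of a sufficiently fine unfolded network decide locking for any number of oscillators and any resonance. Above it, no word statistics do. For two rotating phase oscillators, the optimal tolerance over all detunings is the half-width of the Arnold tongue.

The joint network falls short of this optimum because it folds the phase difference. Its missing-pattern rule is the best certificate it can give without a model, and a minimum cut is the best bound on the frequency mismatch that its weights can give. Keeping the signs of the oscillators separate removes the fold and needs no additional measurements.

Some limits remain. Like PS itself, the results concern arbitrarily long records, and a finite record cannot exclude a later slip. Unbounded noise is not covered, and the case $\eta=\eta_*$ is left open. We have not evaluated $\eta_*$ for the R\"ossler equations of \cite{Guo2018}. For them Theorem~\ref{th:fold} applies as long as each oscillator follows the six-step route, but the exactness of the balance test depends on a lower bound for $\eta_*$ that remains to be established.

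\end{document}
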